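# The U-independent spectrum of the two-dimensional Hubbard model at finite filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all energy levels of the Hubbard model on the periodic $L\times L$ lattice that do not depend on the interaction $U$, for every electron number $N\ge CL$, where $C$ is an absolute constant. Such levels carry almost all of the residual degeneracies found by Bruus and Anglès d'Auriac for four electrons. For odd $L$ we prove that they all have maximal spin. For even $L$ we obtain a basis and an exact count for every spin. The reversed spins occupy zero modes on lattice diagonals, and the remaining electrons occupy orbitals that vanish there. On large even lattices, levels of non-maximal spin persist precisely up to $N=L^2/2+1$ if $4$ divides $L$, and up to $N=L^2/2$ otherwise. Levels with several reversed spins end at lower fillings, fixed by the divisors of $L$.

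---

Few eigenstates of the two-dimensional Hubbard model are known exactly. Fully polarized states do not feel the interaction, and Yang and Zhang suggested that their SO(4) multiplets exhaust the $U$-independent eigenstates [1]. However, Bruus and Anglès d'Auriac diagonalized the four-electron problem for $L\le6$ and found many degeneracies that survive the reduction by all known symmetries [2]. Almost all of these belong to $U$-independent singlets and triplets. They attributed them to a new symmetry, and asked what it is and whether it exists at higher filling. They later related the four-electron states to permutations of momentum components [3].

At finite filling, examples are known. Ye and Lin constructed eigenstates with of order $L^2$ electrons by placing one down electron on a diagonal and the up electrons in mirror-odd orbitals [4]. To our knowledge it has not been determined which other states exist, or at which filling they disappear. The absence of nontrivial local conserved quantities [5] does not decide this, because a symmetry acting only on special levels need not be local. The same states are the dark states of a Fermi gas with two-body loss, which have maximal spin in a one-dimensional harmonic trap [6].

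In this letter we classify the $U$-independent levels for all $N\ge CL$, and hence at every positive filling on large lattices. An arithmetic bound on two-body resonances and an inequality for the permutation group force all electrons of nonzero kinetic energy to be polarized. The remaining problem, which involves the zero modes, is then solved exactly.

***Model and symmetries.*** We consider

$$
H=-tT+UV,\qquad T=\sum_{r,r',\sigma}h_{rr'}c^\dagger_{r\sigma}c_{r'\sigma},\qquad V=\sum_r n_{r\uparrow}n_{r\downarrow}, \tag{1}
$$

where $t\neq0$ and $h$ is the adjacency matrix of the periodic lattice with sites $r=(x,y)$. The filling is $\nu=N/2L^2$. We write $c_{r\sigma}=L^{-1}\sum_k e^{ik\cdot r}c_{k\sigma}$, with $k=(a,b)$ and $\varepsilon(k)=2\cos a+2\cos b$. The part of this sum with $\varepsilon(k)=E$ is denoted by $c^E_{r\sigma}$.

The eigenvalues of $H$ form analytic branches in $U$ with slope $\langle V\rangle$. Since $V\ge0$, a branch is constant exactly when its eigenvector is annihilated by $V$. The $U$-independent levels are therefore the spectrum of $H$ on the *dark space* $\mathcal D$, spanned by the eigenvectors of $T$ without doubly occupied sites. Any unitary operator on $\mathcal D$ that commutes with $T$, extended by the identity, is a symmetry of $H$ for all $U$.

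A vector $\psi$ is dark if and only if $c_{r\uparrow}c_{r\downarrow}e^{-i\tau T}\psi=0$ for all $r$ and $\tau$. Equivalently,

$$
\sum_{E+E'=\omega}c^E_{r\uparrow}c^{E'}_{r\downarrow}\,\psi=0\qquad\text{for all }r,\omega. \tag{2}
$$

A *shell* is the set of all ordered pairs $(k,k')$ with given total momentum and total energy. The Fourier transform of Eq. (2) reads

$$
P_s\psi=0\quad\text{for every shell }s,\qquad P_s=\sum_{(k,k')\in s}c_{k\uparrow}c_{k'\downarrow}. \tag{3}
$$

Each $P_s$ commutes with the total spin.

The set $Z$ of zero-energy momenta is given by $a\pm b\equiv\pi$. It is empty for odd $L$ and has $2L-2$ elements for even $L$. We call the electrons outside $Z$ the *sea*. The sea always contains at least $N-4L$ electrons.

For even $L$, a *line* is one of the $L$ rising diagonals $x-y=\text{const}$ or one of the $L$ falling diagonals $x+y=\text{const}$. Each of the two sublattices contains $L/2$ lines of each direction, and within a sublattice every rising line crosses every falling line. Let $z_\ell$ be the function supported on $\ell$ with values $(-1)^x$ if $\ell$ is rising and $-(-1)^x$ if it is falling. Then $hz_\ell=0$. At a site on the rising line $p$ and the falling line $q$,

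$$
\sum_\ell\lambda_\ell z_\ell(r)=(-1)^x(\lambda_p-\lambda_q). \tag{4}
$$

The only linear relations are thus those with $\lambda$ constant on each sublattice, and the $z_\ell$ span all $2L-2$ zero modes.

Each line is the fixed set of a mirror in the space group. An eigenfunction $f$ of $h$ with $E\ne0$ vanishes on the line if and only if it is odd under that mirror. To see this, take the line $x=y$. Vanishing means $\sum_{a+b=K}\hat f(a,b)=0$ for every $K$. Since $E=4\cos(K/2)\cos(a-K/2)\neq0$, only a momentum $(a,b)$ and its image $(b,a)$ can occur in this sum.

For a set $\Lambda$ of lines, let $W_\Lambda$ be the span of the eigenfunctions of $h$ that vanish on all lines of $\Lambda$, and let $D_\Lambda=\dim W_\Lambda$. Its nonzero-energy part $O_\Lambda$ consists of the functions orthogonal to the zero modes and odd under all mirrors of $\Lambda$. By Eq. (4), its zero-energy part on a given sublattice is:

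- the span of all $L-1$ zero modes, if $\Lambda$ has no line there;
- the span of the remaining parallel line modes, if $\Lambda$ has lines of just one direction there;
- zero, if $\Lambda$ has lines of both directions there.

***The U-independent levels.*** A *nodal state* is constructed as follows. Choose $\Lambda$ and fill $N-|\Lambda|$ orbitals of a fixed eigenbasis of $W_\Lambda$ with up electrons. Put one electron in each $z_\ell$ with $\ell\in\Lambda$. If the lines of $\Lambda$ in a sublattice are parallel, give all their electrons spin down. If both directions occur, give them the totally symmetric spin state with a chosen number $j\ge1$ of down spins. Overlapping orbitals thus have aligned spins, as in flat-band ferromagnets [7]. Nodal states with $|\Lambda|=1$ span the finite-density states of Ref. [4].

**Theorem.** *There is an absolute constant $C$ such that the following holds whenever $N\ge CL$.*

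*(i) For odd $L$, every $U$-independent level has spin $S=N/2$.*

*(ii) For even $L$, the nodal states are eigenstates of $H$ with $U$-independent energies. The projections onto spin $S=N/2-m$ of those with $m$ down electrons form a basis of the dark states with $S_z=S=N/2-m$. The number $n_m$ of $U$-independent multiplets of this spin is given by*

$$
\sum_m n_m\,\xi^m=\sum_\Lambda\binom{D_\Lambda}{N-|\Lambda|}\,w(\Lambda_0)\,w(\Lambda_1). \tag{5}
$$

*Here $\Lambda_0$ and $\Lambda_1$ are the parts of $\Lambda$ in the two sublattices. For a set of $n$ lines, $w=\xi+\dots+\xi^n$ if both directions occur, and $w=\xi^n$ otherwise.*

We draw two consequences, both for even $L$ and $N\ge CL$. First, if $N>L^2/4+3L$, then $n_m=0$ for $m\ge2$, and

$$
n_1=2L\binom{N_c-1}{N-1},\qquad
N_c=\begin{cases}L^2/2+1,&L\equiv0\pmod 4,\\ L^2/2,&L\equiv2\pmod 4.\end{cases} \tag{6}
$$

Second, for $1\le m\le2L$ let $g_m$ be the smallest order of a group generated by $m$ distinct diagonal mirrors. Then

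$$
n_m>0\ \text{ if }N\le\frac{L^2}{g_m}-3L,\qquad n_m=0\ \text{ if }N>\frac{L^2}{g_m}+3L. \tag{7}
$$

No level has $m>2L$. Table I shows the resulting critical fillings.

| $m$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $L$ odd | 0 | 0 | 0 | 0 | 0 | 0 |
| $L$ twice a prime | 1/4 | 1/8 | 1/16 | 1/16 | 0 | 0 |
| $L$ a power of 2 | 1/4 | 1/8 | 1/16 | 1/16 | 1/32 | 1/32 |
| $L$ a multiple of 60 | 1/4 | 1/8 | 1/12 | 1/16 | 1/20 | 1/24 |

TABLE I. Limit, as $L\to\infty$ along each sequence, of the largest filling $\nu$ with a $U$-independent level of spin $N/2-m$.

A threshold of order $L$ is necessary in (i). For $N\le L$, multiply a Slater determinant of plane waves in the $x$ coordinates by a symmetric function of the pairs $(y,\sigma)$. Such states are dark and realize every total spin.

The next four sections prove the theorem. All constants $C_i$ are absolute.

***Two-body resonances.*** The shell of $k=(a,b)$ and $k'=(a',b')$ always contains the *swaps* of this pair, obtained by exchanging $a\leftrightarrow a'$, $b\leftrightarrow b'$, both or neither. We need three facts.

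(a) For each $k\notin Z$, the shell of $(k,k')$ consists only of swaps for all but $C_1L$ momenta $k'$.

(b) Each energy $E\ne0$ belongs to at most $C_1$ momenta.

(c) For all but $C_1L$ momenta $k$, the only momenta of energy $\varepsilon(k)$ are $(\pm a,\pm b)$ and $(\pm b,\pm a)$.

Fact (b) is known with the optimal constant 24 [8]. We derive all three from Mann's theorem [9]: if a sum of $n$ roots of unity with nonzero integer coefficients vanishes, and no proper subsum does, then the order of the ratio of any two of the roots divides the product of the primes up to $n$.

Consider a fixed equation on a torus whose terms are characters with integer coefficients. Given a solution in rational multiples of $2\pi$, split the sum into minimal vanishing subsums. Fixing the ratios within each subsum defines a coset of a closed subgroup on which the equation holds identically. Mann's theorem leaves finitely many possibilities for these ratios. The solutions for all $L$ therefore lie in a fixed finite list of connected cosets $\Gamma$ on which the equation holds. Their tangent spaces $\Gamma_0$ are rational subspaces.

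For (a), let the outgoing momenta be $(\tilde a,\tilde b)$ and $(\tilde a',\tilde b')=(a+a'-\tilde a,\ b+b'-\tilde b)$. Conservation of energy is an equation in six angles, which can be written as

$$
F_x+F_y=0,\qquad F_x=\cos\frac{a+a'}2\,\sin\frac{\tilde a-a}2\,\sin\frac{\tilde a-a'}2, \tag{8}
$$

with $F_y$ defined likewise. Suppose first that the projection of $\Gamma_0$ to the variables $(k,k')$ does not contain $\{0\}\times\mathbb R^2$. Then some integer form $n\cdot k+n'\cdot k'$ with $n'\ne0$ is constant on $\Gamma$. For fixed $k$ this leaves $O(L)$ lattice momenta $k'$.

Otherwise, each point of $\Gamma$ lies on a family of solutions in which $k$ is fixed and $\tilde a,\tilde b$ are affine functions of $(a',b')\in\mathbb R^2$. If none of the four outgoing components is constant, averaging the energy equation over the plane gives $\varepsilon(k)=0$.

If $\tilde a$ or $\tilde a'$ is constant, $F_x$ does not depend on $b'$. Since $F_y$ vanishes at $b'=\pi-b$, both $F_x$ and $F_y$ vanish identically. By analyticity one sine factor in each vanishes identically, so the outgoing pair is a swap. The case of constant $\tilde b$ or $\tilde b'$ is the same. This proves (a).

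For (b) and (c), use the cosets of the equation $\varepsilon(k)=\varepsilon(\tilde k)$. If $\Gamma_0$ contains a direction along which only $\tilde k$ varies, both of its cosines must vary, and averaging gives zero energy on $\Gamma$. Otherwise the projection of $\Gamma$ to $k$ has finite fibers of a fixed size. This proves (b).

If the projection of $\Gamma_0$ to $k$ is not onto, $\Gamma$ involves only $O(L)$ lattice momenta $k$. If it is onto, each point lies on a family with $\tilde k$ affine in $k$. Linear independence of exponentials then makes $\tilde k$ one of the images listed in (c).

***Polarization of the sea.*** Call a pair *regular* if its shell consists only of swaps and involves no momentum of $Z$. This property is invariant under swaps. By (a), each $k\notin Z$ has at most $B=(C_1+6)L$ irregular partners. The operators $P_s$ of regular shells act only on the sea. Their common kernel in the Fock space of the sea is invariant under spin rotations and splits by particle number.

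Suppose that this kernel contains a state of non-maximal spin with $M$ electrons. It then contains a normalized highest-weight state $\psi$ with $n\ge M/2$ up electrons and at least one down electron. In its momentum wave function, let $k_1,\dots,k_n$ be the up momenta and $k_0$ one of the down momenta. Let $X_i$ exchange the first components of $k_i$ and $k_0$, and let $Y_i$ exchange the second components.

The condition $S_+\psi=0$ says that antisymmetrization in $k_0,\dots,k_n$ gives zero. Hence $\sum_iX_iY_i\psi=\psi$.

The operator $\sum_iX_i$ is a Jucys–Murphy element acting on $(\mathbb C^L)^{\otimes(n+1)}$. Its eigenvalues are contents, that is, column index minus row index, of boxes of Young diagrams [10]. Only diagrams with at most $L$ rows occur, so $\sum_iX_i\ge1-L$. The same holds for $\sum_iY_i$. Therefore

$$
\sum_{i=1}^n\big\langle(1+X_i)(1+Y_i)\big\rangle\ \ge\ n+3-2L. \tag{9}
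$$

Let $\chi_i$ be the indicator that $(k_i,k_0)$ is irregular. It commutes with $X_i$ and $Y_i$. By Eq. (3), $(1+X_i)(1+Y_i)\psi$ vanishes wherever $\chi_i=0$. The left side of Eq. (9) is thus at most $4\langle\sum_i\chi_i\rangle$. This is at most $4B$, because $k_1,\dots,k_n$ are distinct. We conclude that

$$
M\le 2n<8B+4L. \tag{10}
$$

For $C$ large enough, the sea of every dark state with $N\ge CL$ therefore has maximal spin. For odd $L$ the sea contains all electrons, and (i) follows.

From now on $L$ is even. Every dark state has $S\ge N/2-4L$, so it suffices to study the dark spaces $\mathcal D_m$ with $m\le4L$ down electrons. Let $\mathcal K_m\subset\mathcal D_m$ be the subspace in which all down electrons lie in $Z$. For such vectors Eq. (2) becomes

$$
c^E_{r\uparrow}c^0_{r\downarrow}\,\varphi=0\qquad\text{for all }r\text{ and }E. \tag{11}
$$

We claim that

$$
\mathcal D_m=\bigoplus_{j=0}^m S_-^{\,j}\,\mathcal K_{m-j}=\mathcal K_m\oplus S_-\mathcal D_{m-1}. \tag{12}
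$$

Let $j$ be the largest number of down electrons in the sea of a vector $\psi\in\mathcal D_m$. The corresponding component is $(S_-^{\rm sea})^j\varphi$, where $\varphi$ has no down electron in the sea. The terms of Eq. (2) with $E,E'\ne0$ form a spin scalar on the sea, which annihilates all states of maximal sea spin. What remains is

$$
c^0_{r\uparrow}c^0_{r\downarrow}\psi=0,\qquad (c^E_{r\uparrow}c^0_{r\downarrow}+c^0_{r\uparrow}c^E_{r\downarrow})\psi=0\quad(E\ne0).
$$

The components with $j$ down electrons in the sea give $(S_-^{\rm sea})^jc^E_{r\uparrow}c^0_{r\downarrow}\varphi=0$ for all $E$. The operator $(S_-^{\rm sea})^j$ is injective on an all-up sea with at least $j$ electrons. Hence $\varphi\in\mathcal K_{m-j}$.

Subtracting $S_-^j\varphi$ from $\psi$ lowers $j$, and induction gives Eq. (12). The sum is direct by the same injectivity. The projection onto $S=N/2-m$ has kernel $S_-\mathcal D_{m-1}$ in $\mathcal D_m$. It therefore remains to prove that the nodal states form a basis of $\mathcal K_m$.

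***Nodal lines.*** We first solve Eq. (11) for $E\ne0$. Call a vector $\alpha$ *nodal on* $\ell$ if $c^E_{r\uparrow}\alpha=0$ for all $r\in\ell$ and $E\ne0$. This means that its sea, which is now all up, occupies only orbitals in $O_{\{\ell\}}$. We use three elementary observations.

(A) A vector with a nonempty sea that is nodal on lines covering a sublattice is zero. Indeed, an eigenfunction with $E\ne0$ that vanishes on one sublattice also vanishes on the other.

(B) A vector with more than $R$ sea electrons that is annihilated by all but $R$ of the operators $c_{k\uparrow}$, $k\notin Z$, is zero.

(C) Let $f_i$ be fermion annihilators, and suppose $f_iv_j+f_jv_i=0$ for all $i,j$. Then $v_i=f_iv$ with $v=\hat n^{-1}\sum_jf_j^\dagger v_j$, where $\hat n=\sum_jf_j^\dagger f_j$. This is the usual exactness of the Koszul complex, and follows from $f_i\sum_jf_j^\dagger v_j=(\hat n+1)v_i$.

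**Lemma.** *Let $\Phi(r)$ be a vector-valued zero mode of $h$ whose values have at least $N-4L$ sea electrons, all up. Suppose $c^E_{r\uparrow}\Phi(r)=0$ for all $r$ and all $E\ne0$. Then $\Phi=\sum_\ell z_\ell\alpha_\ell$, where each $\alpha_\ell$ is a vector of the same kind that is nodal on $\ell$. Such an expansion is unique whenever the seas are nonempty.*

*Proof.* Uniqueness follows from Eq. (4) and (A). For existence, fix the number of sea electrons and start from any expansion $\Phi=\sum z_\ell\alpha_\ell$. If $p$ and $q$ are the two lines through $r$, the hypothesis reads

$$
\gamma_E(r):=c^E_{r\uparrow}\alpha_p=c^E_{r\uparrow}\alpha_q .
$$

Write $\gamma_E(r)=L^{-1}\sum_\kappa e^{i\kappa\cdot r}\hat\gamma_E(\kappa)$. Since $\alpha_p$ depends only on $x-y$ and $\alpha_q$ only on $x+y$, the function $\hat\gamma_E$ is supported on

$$
\Omega_E=\big\{\kappa:\ \kappa_x+\kappa_y\in\{a+b\},\ \ \kappa_x-\kappa_y\in\{a-b\}\big\},
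$$

where in each inner set $(a,b)$ runs over the momenta of energy $E$. The set $\Omega_E$ contains these momenta and is invariant under the shift by $\boldsymbol\pi=(\pi,\pi)$. By (b) it has at most $2C_1^2$ elements. If $l$ is a momentum for which (c) holds, every element of $\Omega_{\varepsilon(l)}$ has the form $Al$ or $Al+\boldsymbol\pi$, with $A$ a $2\times2$ matrix with entries $0,\pm1$.

Call $l\notin Z$ *generic for* $E$ if (c) holds for it and $(A-1)l\notin\Omega_E-\Omega_E$ for all such matrices $A\ne1$. An equation $(A-1)l=\text{const}$ has at most $2L$ solutions. All but $C_2L$ momenta are therefore generic for a given $E$.

Anticommutation gives $c^{E'}_{r\uparrow}\gamma_E(r)+c^E_{r\uparrow}\gamma_{E'}(r)=0$. Take $l$ generic for $E$, $E'=\varepsilon(l)$ and $\kappa\in\Omega_E$. The Fourier component at $\kappa+l$ is

$$
\sum_{\varepsilon(l')=E'}c_{l'\uparrow}\hat\gamma_E(\kappa+l-l')+\sum_{\varepsilon(k)=E}c_{k\uparrow}\hat\gamma_{E'}(\kappa+l-k)=0. \tag{13}
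$$

By genericity, only $l'=l$ contributes to the first sum, and only $k=\kappa$ or $k=\kappa+\boldsymbol\pi$ to the second. At most one of these last two has energy $E$, because their energies are opposite. If neither does, then $c_{l\uparrow}\hat\gamma_E(\kappa)=0$ for all generic $l$, and $\hat\gamma_E(\kappa)=0$ by (B).

The surviving coefficients are $v_k=\hat\gamma_{\varepsilon(k)}(k)$ and $v'_k=\hat\gamma_{\varepsilon(k)}(k+\boldsymbol\pi)$, for $k\notin Z$. For $l$ generic for $\varepsilon(k)$, Eq. (13) gives

$$
c_{l\uparrow}v_k+c_{k\uparrow}v_l=0, \tag{14}
$$

and the same relation for $v'$. Now let $k,l\notin Z$ be arbitrary, and let $j$ be generic for both of their energies. Then

$$
c_{j\uparrow}(c_{l\uparrow}v_k+c_{k\uparrow}v_l)=(c_{l\uparrow}c_{k\uparrow}+c_{k\uparrow}c_{l\uparrow})v_j=0.
$$

We choose $C$ so that $N-4L-2>2C_2L$. By (B), Eq. (14) then holds for all $k,l\notin Z$. By (C), $v_k=c_{k\uparrow}v$ and $v'_k=c_{k\uparrow}v'$ for two vectors $v$ and $v'$. Hence

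$$
\gamma_E(r)=c^E_{r\uparrow}\big(v+(-1)^{x+y}v'\big).
$$

Subtract $v+v'$ from the $\alpha_\ell$ of the even sublattice and $v-v'$ from those of the odd one. This leaves $\Phi$ unchanged and makes every $\gamma_E$ vanish. ∎

Regard $\varphi\in\mathcal K_m$ as an antisymmetric function of the $m$ down positions, with values in the Fock space of the up electrons. Apply the lemma to the first position. The constraints on the other positions annihilate $\varphi$ and preserve the nodal property. By uniqueness they annihilate each coefficient $\alpha_\ell$ separately, so the lemma can be applied again.

The same uniqueness argument, applied to the operators $c^E_{r\uparrow}$, shows that the new coefficients remain nodal on the earlier lines. After $m$ steps,

$$
\varphi=\sum z_{\ell_1}\otimes\dots\otimes z_{\ell_m}\otimes\alpha_{\ell_1\dots\ell_m}, \tag{15}
$$

with each coefficient nodal on all of its $m$ lines. The coefficients are unique, and hence antisymmetric in the labels.

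***The zero modes.*** It remains to impose Eq. (11) for $E=0$. Because the $z_\ell$ are linearly dependent, we introduce independent auxiliary fermions $u_\ell$ and $d_\ell$ for each line. Let $\Pi$ be the map that replaces $u^\dagger_\ell$ and $d^\dagger_\ell$ by the operators creating up and down electrons in $z_\ell$, and leaves the sea unchanged. At a site on the lines $p$ and $q$, Eq. (4) gives

$$
c^0_{r\uparrow}\Pi=(-1)^x\,\Pi\,(u_p-u_q),\qquad c^0_{r\downarrow}\Pi=(-1)^x\,\Pi\,(d_p-d_q).
$$

For each sublattice, the sum $\rho^\dagger=\sum_iu_i^\dagger$ over its lines satisfies $\Pi\rho^\dagger=0$.

Call an auxiliary vector $\Psi$ *admissible* if $d_\ell\Psi$ is nodal on $\ell$ for every $\ell$. Fix one reference line in each sublattice. The remaining $z_\ell$ form a basis of the zero modes. By Eq. (15), every $\varphi\in\mathcal K_m$ equals $\Pi\Psi$ for a unique admissible $\Psi$ whose two reference up modes are empty. Using this uniqueness once more, the condition at $E=0$ becomes

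$$
J_{pq}\Psi=0,\qquad J_{pq}=(u_p-u_q)(d_p-d_q),\qquad p,q\text{ crossing}. \tag{16}
$$

We now remove the doubly occupied lines from $\Psi$ without changing $\Pi\Psi$, allowing the reference modes to be filled. Work in one sublattice. We first show that, for any two of its lines,

$$
(u_i-u_j)d_id_j\Psi=0. \tag{17}
$$

For crossing lines this follows by applying $d_q$ to Eq. (16). For parallel lines $p,p'$ and any line $q$ crossing them, use the identity

$$
(u_p-u_{p'})d_pd_{p'}=d_{p'}J_{pq}+d_pJ_{p'q}+(u_p-u_q)d_qd_{p'}+(u_{p'}-u_q)d_qd_p .
$$

It shows that the left side of Eq. (17) is nodal on every such $q$, so it vanishes by (A).

Equation (17) says that the vectors $v_i=u_id_i\Psi$ satisfy $d_iv_j+d_jv_i=0$. Observation (C) gives a vector $\Theta$ with $d_i\Theta=u_id_i\Psi$. It is admissible, because the formula in (C) preserves every $d$ occupation of $\Psi$ and does not act on the sea.

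Put $\Psi'=\Psi+\rho^\dagger\Theta$, so that $\Pi\Psi'=\Pi\Psi$. Then

$$
u_id_i\Psi'=u_id_i\Psi-d_i\Theta+\rho^\dagger u_id_i\Theta=0 .
$$

Moreover, $J_{pq}$ commutes with $\rho^\dagger$, and $J_{pq}\Theta=-u_pJ_{pq}\Psi=0$. Thus $\Psi'$ still satisfies Eq. (16). This correction is an even operator in the modes of one sublattice, so it can be repeated independently for the other.

Every $\varphi\in\mathcal K_m$ is therefore the image of an admissible $\Psi$ with

$$
u_\ell d_\ell\Psi=0\ \text{ for all }\ell,\qquad (u_pd_q-d_pu_q)\Psi=0\ \text{ for crossing }p,q. \tag{18}
$$

Conversely, admissibility and Eq. (18) imply Eq. (11).

Equation (18) says that no line is doubly occupied and that electrons on crossing lines form a triplet. If both directions are occupied, the crossing graph of the occupied lines is connected, and their spin state is totally symmetric. The solutions in one sublattice thus have a basis of three types:

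1. any set of lines, all with spin up;
2. a set of parallel lines with specified spins, at least one of them down;
3. a set containing both directions, in the symmetric spin state with $j\ge1$ down spins.

Distinct basis vectors involve disjoint sets of occupation patterns. Admissibility can therefore be imposed on each coefficient separately. It requires nothing for type 1. For type 2 the sea must be nodal on the down lines. For type 3 it must be nodal on all occupied lines, since each of them is down in some term.

Let $\Lambda$ collect these lines from both sublattices. The sea is then an arbitrary all-up state in $O_\Lambda$. The up electrons in zero modes, apart from those on $\Lambda$, range over exactly the zero-energy part of $W_\Lambda$. Hence the nodal states belong to $\mathcal K_m$ and span it. They are eigenvectors of $T$ by construction.

Finally we prove linear independence. Emptying the reference modes modulo the two operators $\rho^\dagger$ preserves admissibility. By uniqueness, it is then enough to check independence in each sublattice modulo its $\rho^\dagger$. Type 1 gives the Fock space of $L-1$ zero modes, as in the definition of nodal states.

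Suppose a combination of types 2 and 3 equals $\rho^\dagger\Theta$. Applying $u_id_i$ gives $d_i\Theta=\rho^\dagger u_id_i\Theta$. Since $(\rho^\dagger)^2=0$, it follows that $d_i\rho^\dagger\Theta=0$ for all $i$. The combination has no down electron, so it is zero. Together with Eq. (12), this proves the theorem. Counting the nodal states gives Eq. (5). ∎

***Level counting.*** Let $G_\Lambda$ be the group generated by the mirrors of $\Lambda$. The functions odd under all these mirrors form a space of dimension

$$
\frac1{|G_\Lambda|}\sum_{g\in G_\Lambda}\det(g)\,\mathrm{Fix}(g),
$$

where $\det(g)=\pm1$ refers to the linear part of $g$ and $\mathrm{Fix}(g)$ counts its fixed sites. Every $g\ne1$ fixes at most $L$ sites, so this dimension differs from $L^2/|G_\Lambda|$ by at most $L$. Passing to $O_\Lambda$ removes fewer than $2L$ dimensions.

A nodal state has at most $2L$ electrons in zero modes, and $m$ down spins require $|\Lambda|\ge m$. This gives the upper bound in Eq. (7). The lower bound follows by taking a minimizing set of $m$ lines with all spins down.

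The numbers $g_m$ are explicit. Parallel mirrors generate a group of order $2j$ containing $j$ equally spaced mirrors, where $j$ divides $L$. The groups of the two directions commute. They share the translation by $(L/2,L/2)$ if their mirror numbers $j,j'$ are both even, and only the identity otherwise. Thus $g_m$ is the smallest of the following numbers, with $j$ and $j'$ running over the divisors of $L$:

$$
2j\ \ (j\ge m),\qquad 4jj'\ \ (j+j'\ge m),\qquad 2jj'\ \ (j+j'\ge m,\ j,j'\text{ even}).
$$

This gives Table I. In particular $g_2=4$, so only sets with $|\Lambda|\le1$ contribute when $N>L^2/4+3L$.

For a single line there are $(L^2-L)/2$ odd functions. The mirror $a\leftrightarrow b$ fixes two momenta of $Z$ if $4$ divides $L$, and none otherwise. The number of odd zero modes is accordingly $L-2$ or $L-1$. We remove these and add the $(L/2-1)+(L-1)$ zero modes that vanish on the line. The result is $D_{\{\ell\}}=L^2/2$ or $L^2/2-1$, respectively, which proves Eq. (6).

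Residual degeneracies occur at every fixed $0<\nu<1/4$. The spectrum of $h$ on $O_{\{\ell\}}$ is symmetric, so its orbitals form $L^2/4-O(L)$ pairs of opposite energy. Fill $\lfloor(N-1)/2\rfloor$ of these pairs and, if needed, one zero mode. This gives exponentially many multiplets, in $L^2$, with spin $N/2-1$ and energy zero. They share one pseudospin, since they have no double occupancy. The space group has only $8L^2$ elements, so the degeneracy remains exponential after all known symmetries are resolved.

***Conclusion and discussion.*** We have classified the $U$-independent levels of the square-lattice Hubbard model for all $N\ge CL$. For these levels, this answers the question of Ref. [2] about higher fillings. On large odd lattices the additional levels of non-maximal spin are absent at every positive filling. On large even lattices they survive exactly up to quarter filling, as given by Eq. (6), and above it only the polarized levels of Yang and Zhang remain. Since $g_m\ge2m$, at most $1/(4\nu)+O(1/L)$ spins can be reversed at fixed $\nu$. In particular, the $U$-independent singlets seen with four electrons have no counterpart at finite density.

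The constant $C$ is effective, but we have not optimized it, and the theorem does not cover the small clusters of Ref. [2]. It also makes no statement about levels whose energy depends on $U$. Those include common eigenvectors of $T$ and $V$ with nonzero double occupancy, whose classification would be a natural next step.

---

[1] C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).

[2] H. Bruus and J.-C. Anglès d'Auriac, *The spectrum of the two dimensional Hubbard model at low filling*, arXiv:cond-mat/9507012.

[3] H. Bruus and J.-C. Anglès d'Auriac, Phys. Rev. B **55**, 9142 (1997), arXiv:cond-mat/9610142.

[4] M.-Y. Ye and X.-M. Lin, *U independent eigenstates of Hubbard model*, arXiv:1606.08364, Eqs. (29)–(34).

[5] M. Futami, *Absence of nontrivial local conserved quantities in the Hubbard model on the two or higher dimensional hypercubic lattice*, arXiv:2507.20106.

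[6] M. Foss-Feig, A. J. Daley, J. K. Thompson, and A. M. Rey, Phys. Rev. Lett. **109**, 230501 (2012), arXiv:1207.4741.

[7] A. Mielke and H. Tasaki, Commun. Math. Phys. **158**, 341 (1993).

[8] B. Xie, Y. Zhao, and Y. Zhao, *On the multiplicity of the eigenvalues of discrete tori*, arXiv:2411.18874.

[9] H. B. Mann, Mathematika **12**, 107 (1965). The resulting description by finitely many cosets is the torsion case of M. Laurent, Invent. Math. **78**, 299 (1984).

[10] A.-A. A. Jucys, Rep. Math. Phys. **5**, 107 (1974); G. E. Murphy, J. Algebra **69**, 287 (1981).
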